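\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\proj}{Proj}

\def\cMgn{\overline{\cM}_{g,n}}
\def\cMg{\overline{\cM}_{g}}
\def\cMga{\overline{\cM}_{g,\cA}}
\def\Mga{\overline{M}_{g,\cA}}

\begin{document}

\title[Log canonical models for $\overline{\mathcal{M}}_{g,n}$: a short proof]
{Log canonical models for $\overline{\mathcal{M}}_{g,n}$\\
via the Hodge index theorem}
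\date{Claude. Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Moon's formula, which realizes every Hassett space
of weighted pointed stable curves as a log canonical model of
$\overline{\mathcal{M}}_{g,n}$. The proof covers all genera and rests on one
inequality for fibered surfaces, obtained from the Hodge index theorem.
The only positivity theorem about moduli that it quotes is the ampleness of
$\kappa$ on $\overline{\mathcal{M}}_{g}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-introduction}

A big divisor $D$ on a projective variety $X$, if its section ring is
finitely generated, determines a birational model
\[
	X(D) := \proj \bigoplus_{k \ge 0} H^{0}(X, \cO(\lfloor kD \rfloor)).
\]
When $X$ is a moduli space, one would like to know which of these models
are again moduli spaces. For the stack $\cMgn$ of stable pointed curves,
Moon found a formula that produces all the spaces of weighted pointed stable
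curves of \cite{Has03}. The purpose of this paper is to give a short proof
of it.

\begin{theorem}[Moon {\cite{Moo11, Moo13}}]\label{thm-mainintro}
Let $g \ge 0$, and let $\cA = (a_{1}, \dots, a_{n})$ consist of rational
numbers $0 < a_{i} \le 1$ with $2g-2+\sum a_{i} > 0$. The coarse moduli space
$\Mga$ of $\cA$-stable curves of genus $g$ satisfies
\[
	\cMgn\Bigl(K_{\cMgn} + 11\lambda + \sum_{i=1}^{n} a_{i}\psi_{i}\Bigr)
	\cong \Mga .
\]
\end{theorem}

The question goes back to Hassett \cite[Problem 7.1]{Has03}. For genus zero
and symmetric weights, Simpson \cite{Sim07} identified the weighted spaces as
log canonical models assuming the F-conjecture, and the assumption was removed
in \cite{AS08, FS11, KM11}. Fedorchuk \cite{Fed11} treated all genera and
weights, using a different divisor. Theorem \ref{thm-mainintro} was proved
for $g = 0$ in \cite{Moo13} and for $g > 0$ in \cite{Moo11}.

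Moon reduces the theorem to the ampleness on $\cMga$ of the class
\[
	\pi_{*}(L \cdot N), \qquad
	L = \omega + \sum a_{i}\sigma_{i}, \quad N = 2\omega + \sum \sigma_{i},
\]
where $\pi$ is the universal curve, and we keep this reduction. In genus zero
he proves ampleness by induction on the dimension and perturbation by boundary
divisors. In positive genus he uses that result, a similar induction, and
Seshadri's criterion. The multiplicity estimate needed for the criterion takes
a further induction and Cornalba's inequality for Hilbert stable families
\cite[Lemma 3.2]{Cor93}. Both papers also rely on Fedorchuk's nefness results
and on lists of pull-back and push-forward formulas.

We use one inequality instead. Take a generically smooth one-parameter family
of stable pointed curves. Put $M = \omega + \sum \sigma_{i}$, and let $P$ be
the pull-back of $L$ from the $\cA$-stable model of the family. Then $P$ is
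nef, and unless $g = 0$ and $n \le 4$ we have
\begin{equation}\label{eqn-idea}
	P \cdot N \;\ge\; \frac{1}{3}\, P \cdot M \;\ge\;
	\frac{2g-2+\sum a_{i}}{6(2g-2+n)}\; M^{2}.
\end{equation}
The first step holds because $3N - M$ is pseudo-effective, and the second is
the Hodge index theorem. Now $M^{2}$ is the degree of an ample class on $\cMgn$
that does not involve the weights. Applying \eqref{eqn-idea} to the components
of an arbitrary family therefore proves ampleness directly. No induction or
multiplicity estimate is needed, and genus zero is included.

Several ingredients are known, although we prove them here. The formula in
Lemma \ref{lem-comparison} and the behavior of $\pi_{*}(L \cdot N)$ along the
boundary are Moon's. The nefness of $L$ is due to Koll\'ar \cite{Kol90}, and
our proof of it shortens that of \cite[Proposition 2.1]{Fed11}. The ideas of
intersecting $L$ with pseudo-effective classes and of comparing with
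$\kappa + \psi$ appear in \cite[Section 3]{Fed11}. The Hodge index theorem is
a familiar tool for families of curves; see for example \cite{AFS17}. What we
add is \eqref{eqn-idea} and the observation that it suffices.

Section \ref{sec-divisors} fixes notation and proves the one pull-back formula
that we need for the reduction morphism. Section \ref{sec-inequality} proves
the inequality, and Section \ref{sec-proof} deduces the theorem.

\section{Divisors on $\cMgn$ and $\cMga$}
\label{sec-divisors}

We work over $\mathbb{C}$. Divisor classes have rational coefficients, and a
class on a stack is called ample if it is ample on the coarse moduli space.
The class $K_{\cMgn}$ is the canonical class of the stack.

A tuple $\cA$ as in Theorem \ref{thm-mainintro} is a \emph{weight datum}.
For $I \subset \{1, \dots, n\}$ put $w_{I} = \sum_{i \in I} a_{i}$.
A connected projective nodal curve $C$ with smooth points
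$x_{1}, \dots, x_{n}$ is \emph{$\cA$-stable} if $\omega_{C} + \sum a_{i}x_{i}$
is ample and all coefficients of the divisor $\sum a_{i}x_{i}$ are at most one.
Such curves of genus $g$ form a smooth, proper, connected Deligne--Mumford
stack $\cMga$ with projective coarse space $\Mga$ \cite[Theorem 2.1]{Has03}.
There is a birational \emph{reduction morphism} $\varphi : \cMgn \to \cMga$
\cite[Theorem 4.1]{Has03}. It is constructed by mapping each family $S$ of
stable pointed curves onto an $\cA$-stable family $S'$, by a morphism
$f : S \to S'$ which successively contracts the components of fibers where
$\omega_{C} + \sum a_{i}x_{i}$ is not ample. We call $f$ the
\emph{$\cA$-reduction} of $S$, and mark objects on $S'$ with a prime.

\begin{definition}\label{dfn-classes}
For a family $\pi$ of nodal curves with relative dualizing class $\omega$ and
sections $\sigma_{1}, \dots, \sigma_{n}$ in the smooth locus of $\pi$, put
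\[
	L = \omega + \sum a_{i}\sigma_{i}, \qquad
	M = \omega + \sum \sigma_{i}, \qquad
	N = 2\omega + \sum \sigma_{i}.
\]
The universal families give the following classes.
\begin{enumerate}
	\item On $\cMgn$, let $\kappa = \pi_{*}(\omega^{2})$,
	$\lambda = c_{1}(\pi_{*}\omega)$,
	$\psi_{i} = \pi_{*}(\omega \cdot \sigma_{i}) = -\pi_{*}(\sigma_{i}^{2})$
	and $\psi = \sum \psi_{i}$. Let $\delta$ be the total boundary, and set
	\[
		\Delta_{\cA} = K_{\cMgn} + 11\lambda + \sum a_{i}\psi_{i}.
	\]
	\item On $\cMga$, let $\Theta_{\cA} = \pi_{*}(L \cdot N)$.
\end{enumerate}
\end{definition}

Recall the standard relations $\kappa = 12\lambda - \delta$ and
$K_{\cMgn} = 13\lambda - 2\delta + \psi$
(\cite[Theorem 5.10]{Mum77}, \cite[Section 3.3.1]{Has03}). The sections over
$\cMgn$ are disjoint, so on $\cMgn$ we get
\begin{equation}\label{eqn-classes}
	\pi_{*}(M^{2}) = \kappa + \psi, \qquad
	\pi_{*}(L \cdot N) = 2\kappa + \sum (1+a_{i})\psi_{i} = \Delta_{\cA}.
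\end{equation}

Let $D_{0,I} \subset \cMgn$ be the boundary divisor whose general curve has a
rational tail carrying exactly the points indexed by $I$.

\begin{lemma}\label{lem-comparison}
We have $\Delta_{\cA} = \varphi^{*}\Theta_{\cA} + E$, where
\[
	E = \sum_{|I| \ge 2,\; w_{I} \le 1} (|I|-2)(1-w_{I})\, D_{0,I}.
\]
The divisor $E$ is effective and $\varphi$-exceptional.
\end{lemma}

\begin{proof}
Let $f : \cU \to \cU'$ be the $\cA$-reduction of the universal curve over
$\cMgn$. The general curve of a boundary divisor is already $\cA$-stable,
unless the divisor is $D_{0,I}$ with $w_{I} \le 1$. In that case $f$ contracts
just the tail $R$, and these tails sweep out a divisor $T_{I} \subset \cU$.
The $T_{I}$ are thus all the $f$-exceptional divisors, and
$L - f^{*}L'$ is a combination of them. On a general tail,
\[
	f^{*}L' \cdot R = 0, \quad T_{I} \cdot R = -1, \quad
	L \cdot R = w_{I}-1, \quad N \cdot R = |I|-2.
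\]
Hence $L = f^{*}L' + \sum (1-w_{I})T_{I}$ and
$\pi_{*}(T_{I} \cdot N) = (|I|-2)D_{0,I}$. Since $f_{*}N = N'$, the projection
formula gives $\pi_{*}(f^{*}L' \cdot N) = \varphi^{*}\Theta_{\cA}$, and the
formula follows from \eqref{eqn-classes}. A divisor $D_{0,I}$ occurs in $E$
only if $|I| \ge 3$. Its tail then has moduli, which $\varphi$ forgets, so it
is exceptional.
\end{proof}

The following classical theorem concerns curves without marked points.

\begin{theorem}[{\cite{Mum77}, \cite[Theorem 1.3]{CH88}}]\label{thm-kappa}
For $g \ge 2$, the class $\kappa = 12\lambda - \delta$ is ample on $\cMg$.
\end{theorem}

It has a well-known consequence (compare \cite{Cor93} and
\cite[Section 7.1]{Has03}).

\begin{corollary}\label{cor-kappa}
For $2g-2+n > 0$, the class $\kappa + \psi$ is ample on $\cMgn$.
\end{corollary}

\begin{proof}
Attaching a fixed pointed curve of genus two at each marked point defines a
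finite morphism $\cMgn \to \overline{\cM}_{g+2n}$. The dualizing class of the
glued family restricts to $M$ on the original family, and the attached
components are constant. So $\kappa$ pulls back to
$\pi_{*}(M^{2}) = \kappa + \psi$.
\end{proof}

\section{An inequality for families of curves}
\label{sec-inequality}

In this section $B$ is a smooth projective curve, and $\pi : S \to B$ is a
family of stable $n$-pointed curves of genus $g$ whose general fiber $F$ is
smooth. The family may be constant. We fix a weight datum $\cA$ and let
$f : S \to S'$ be the $\cA$-reduction.

\begin{proposition}\label{prop-inequality}
The class $L'$ is nef on $S'$, and
\begin{equation}\label{eqn-inequality}
	L' \cdot N' \;\ge\; \epsilon_{g,\cA}\, (\kappa+\psi) \cdot B,
	\qquad \text{where } \;
	\epsilon_{g,\cA} = \frac{2g-2+\sum a_{i}}{6(2g-2+n)} > 0 .
\end{equation}
\end{proposition}

\begin{remark}
The left side of \eqref{eqn-inequality} is computed on $S'$ and the right side
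on $S$. The proposition takes the place of the estimate for $2\kappa+\psi$ in
\cite[Proposition 3.1]{Moo11}, which holds only in positive genus.
\end{remark}

The surfaces $S$ and $S'$ are normal and projective, with at worst $A_{k}$
singularities. In particular they are $\QQ$-factorial. The morphism $f$ is an
isomorphism on the general fiber, and $f_{*}L = L'$, $f_{*}N = N'$. Recall
that a class $D$ on $S$ is \emph{pseudo-effective} if $P \cdot D \ge 0$ for
every nef class $P$. These classes form a convex cone containing the effective
ones. We use the Hodge index theorem in the following form.

\begin{lemma}\label{lem-hodge}
If $P$ is a nef class on $S$ and $D$ is any class with $D \cdot F > 0$, then
\[
	P \cdot D \;\ge\; \frac{P \cdot F}{2\, D \cdot F}\; D^{2}.
\]
\end{lemma}

\begin{proof}
Put $p = P \cdot F$ and $d = D \cdot F$. By continuity we may assume that $P$
is ample, so $p > 0$. The class $dP - pD$ is orthogonal to $F$, which is
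numerically nontrivial and has $F^{2} = 0$. By the Hodge index theorem
$(dP - pD)^{2} \le 0$. Thus
$2dp\, (P \cdot D) \ge d^{2}P^{2} + p^{2}D^{2} \ge p^{2}D^{2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-inequality}]
There are three steps.

\medskip

\textsf{Step 1.} If $0 \le c_{i} \le 1$ and $2g-2+\sum c_{i} \ge 0$, then
$\omega + \sum c_{i}\sigma_{i}$ is pseudo-effective on $S$.

\medskip

For $g \ge 1$ it is enough to show that $\omega$ is pseudo-effective, a weak
form of the positivity in \cite{Ara71}. If $g \ge 2$, forget the sections and
let $h : S \to S_{0}$ be the stabilization, with relative dualizing class
$\omega_{0}$. Theorem \ref{thm-kappa} gives $(h^{*}\omega_{0})^{2} \ge 0$, so
$h^{*}\omega_{0}$ is pseudo-effective by Lemma \ref{lem-hodge}. The difference
$\omega - h^{*}\omega_{0}$ is effective because $S_{0}$ has canonical
singularities.

If $g = 1$, the nonzero map $\pi^{*}\pi_{*}\omega \to \omega$ shows that
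$\omega - \pi^{*}\lambda$ is effective. Also $\lambda \cdot B \ge 0$, since the
discriminant is a nonzero section of $(\pi_{*}\omega)^{\otimes 12}$.

If $g = 0$ and $i \ne j$, every fiber carries a unique section of
$\omega(\sigma_{i}+\sigma_{j})$ with residue $1$ at $\sigma_{i}$. So the
residue gives $\pi_{*}\omega(\sigma_{i}+\sigma_{j}) \cong \cO_{B}$, and
$\omega + \sigma_{i} + \sigma_{j}$ is effective. This proves the claim when
$c \in \{0,1\}^{n}$ has at least two entries equal to $1$. These vectors are
the vertices of the polytope $\{c \in [0,1]^{n} : \sum c_{i} \ge 2\}$, so the
claim follows by convexity.

\medskip

\textsf{Step 2.} The class $L'$ is nef.

\medskip

Let $C \subset S'$ be an irreducible curve. If $C$ lies in a fiber, then
$L' \cdot C > 0$ by $\cA$-stability. Otherwise, pulling the family back to the
normalization of $C$, we may assume that $C$ is a section.

If $C^{2} \ge 0$, then $C$ is nef, and so is $f^{*}C$. By Step 1,
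$L' \cdot C = L \cdot f^{*}C \ge 0$.

Suppose that $C^{2} < 0$. The sections $\sigma_{i}'$ are distinct, so $C$ has
coefficient at most one in $\sum a_{i}\sigma_{i}'$. Therefore
$L' \cdot C \ge \omega' \cdot C + C^{2}$. Let $\widetilde{C}$ be the strict
transform of $C$ on the minimal resolution of $S'$. This resolution is crepant,
so adjunction gives $\omega' \cdot C = -\widetilde{C}^{2}$. Since
$C^{2} \ge \widetilde{C}^{2}$, we get $L' \cdot C \ge 0$.

\medskip

\textsf{Step 3.} Inequality \eqref{eqn-inequality} holds.

\medskip

Suppose that $g \ge 1$ or $n \ge 5$. By Step 1, the class
\[
	3N - M = 5\Bigl(\omega + \frac{2}{5}\sum \sigma_{i}\Bigr)
\]
is pseudo-effective. By Step 2, the class $P = f^{*}L'$ is nef. The projection
formula and Lemma \ref{lem-hodge} now give
\[
	L' \cdot N' = P \cdot N \;\ge\; \frac{1}{3}\, P \cdot M
	\;\ge\; \frac{P \cdot F}{6\, M \cdot F}\; M^{2}
	= \epsilon_{g,\cA}\, (\kappa+\psi) \cdot B .
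\]

In the two remaining cases we compute
$L' \cdot N' = \varphi^{*}\Theta_{\cA} \cdot B$ directly. As
$\overline{\cM}_{0,3}$ is a point, both sides of \eqref{eqn-inequality} vanish
for $n = 3$. On $\overline{\cM}_{0,4} \cong \PP^{1}$ there are no exceptional
divisors, so $\varphi^{*}\Theta_{\cA} = \Delta_{\cA}$ by Lemma
\ref{lem-comparison}. Here $\lambda = 0$, $\deg \delta = 3$ and
$\deg \psi_{i} = 1$. Hence $\deg(\kappa+\psi) = 1$ and
$\deg \Delta_{\cA} = \sum a_{i} - 2 \ge \epsilon_{0,\cA}$.
\end{proof}

\section{Proof of the main theorem}
\label{sec-proof}

In the notation of Definition \ref{dfn-classes}, Theorem \ref{thm-mainintro}
reads as follows.

\begin{theorem}\label{thm-main}
For every genus $g$ and every weight datum $\cA$, we have
$\cMgn(\Delta_{\cA}) \cong \Mga$.
\end{theorem}

We first apply Proposition \ref{prop-inequality} to the components of an
arbitrary family.

\begin{proposition}\label{prop-ample}
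The class $\Theta_{\cA}$ is ample on $\cMga$.
\end{proposition}

\begin{proof}
Fix an ample class $H$ on $\cMga$. A nef class plus an ample class is ample
\cite[Corollary 1.4.10]{Laz04}, so it suffices to find $t > 0$ such that
$\Theta_{\cA} - tH$ is nef.

The \emph{type} $\Gamma$ of an $\cA$-stable curve consists of its dual graph,
labeled by genera and markings, and the partition of the markings into sets of
coinciding points. There are finitely many types. Consider the component of the
normalized curve given by a vertex $v$, and let $g_{v}$ be its genus. Give
weight $1$ to each preimage of a node, and weight $w_{I}$ to a point carrying
exactly the markings in a nonempty set $I$. We obtain $n_{v}$ distinct points,
and by $\cA$-stability their weights form a weight datum $\cA_{v}$ in genus
$g_{v}$. Define
\[
	\eta_{\Gamma} : X_{\Gamma} := \prod_{v} \overline{\cM}_{g_{v},n_{v}}
	\longrightarrow \prod_{v} \overline{\cM}_{g_{v},\cA_{v}}
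	\longrightarrow \cMga .
\]
The first arrow is reduction. The second glues the sections corresponding to
nodes, and takes the section corresponding to $I$ as $\sigma_{i}$ for every
$i \in I$. It is well defined because a section of weight one meets no other
section. The curves of type $\Gamma$ form the image of the interior
$\prod_{v} \cM_{g_{v},n_{v}}$.

By Corollary \ref{cor-kappa}, the class
\[
	H_{\Gamma} = \sum_{v} \epsilon_{g_{v},\cA_{v}}\,
	\mathrm{pr}_{v}^{*}(\kappa+\psi)
\]
is ample on $X_{\Gamma}$. Choose a rational $t > 0$ so small that
$H_{\Gamma} - t\,\eta_{\Gamma}^{*}H$ is ample for every $\Gamma$.

Let $Z \subset \Mga$ be an irreducible curve, and let $\Gamma$ be the type of
its general point. Some curve in the interior of $X_{\Gamma}$ dominates $Z$.
By stable reduction, there is then a smooth projective curve
$B \to X_{\Gamma}$ that meets the interior and maps onto $Z$. It gives
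generically smooth families $S_{v} \to B$ of stable pointed curves, with
$\cA_{v}$-reductions $S_{v}'$. Let $L_{v}'$ and $N_{v}'$ be the classes of
Definition \ref{dfn-classes} on $S_{v}'$, formed with its $n_{v}$ sections and
the weights $\cA_{v}$.

The total space of the $\cA$-stable family over $B$ has normalization
$\coprod_{v} S_{v}'$. Its class $\omega$ pulls back on $S_{v}'$ to
$\omega_{v}'$ plus the sections corresponding to nodes. Hence $L$ pulls back to
$L_{v}'$, and $N$ pulls back to $N_{v}' + G_{v}$, where $G_{v}$ contains each
section corresponding to a node once, and the section corresponding to $I$ with
coefficient $|I|-1$. In particular $G_{v}$ is effective. Both assertions of
Proposition \ref{prop-inequality} apply to $S_{v}$, and give
\[
	\Theta_{\cA} \cdot B = \sum_{v} L_{v}' \cdot (N_{v}' + G_{v})
	\;\ge\; \sum_{v} L_{v}' \cdot N_{v}'
	\;\ge\; H_{\Gamma} \cdot B \;\ge\; t\, H \cdot B .
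\]
Thus $(\Theta_{\cA} - tH) \cdot Z \ge 0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-comparison}, $\Delta_{\cA} = \varphi^{*}\Theta_{\cA} + E$
with $E$ effective and exceptional. For sufficiently divisible $k$, the
$k$-th multiple of this relation descends to a linear equivalence of Cartier
divisors on the coarse space, and descent does not change spaces of sections.
On coarse spaces $\varphi$ is a birational morphism of normal projective
varieties, so $\varphi_{*}\cO(kE) = \cO$. The projection formula gives
\[
	H^{0}(\cMgn, \cO(k\Delta_{\cA})) \cong H^{0}(\Mga, \cO(k\Theta_{\cA})),
\]
compatibly with products. Passing to a Veronese subring does not change
$\proj$, so $\cMgn(\Delta_{\cA}) \cong \Mga(\Theta_{\cA})$. The latter is
$\Mga$ by Proposition \ref{prop-ample}.
\end{proof}

\end{document}
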